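\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Def}{Definition}[section]
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Theo}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Koro}[Def]{Corollary}
\theoremstyle{definition}
\newtheorem{Bsp}[Def]{Example}
\newtheorem{Rem}[Def]{Remark}

\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\StHom}{\underline{\rm Hom}}
\newcommand{\StEnd}{\underline{\rm End}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Tor}{{\rm Tor}}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\Ker}{{\rm Ker}}
\newcommand{\Coker}{{\rm Coker}}
\newcommand{\soc}{{\rm soc}}
\newcommand{\pd}{{\rm proj.dim}}
\newcommand{\gd}{{\rm gl.dim}}
\newcommand{\fd}{{\rm fin.dim}}
\newcommand{\modcat}{\mbox{\rm -mod}}
\newcommand{\stmc}{\mbox{\rm -\underline{mod}}}
\newcommand{\fl}{\mbox{\rm -fl}}
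\newcommand{\T}{{\mathscr T}}
\newcommand{\F}{{\mathscr F}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\s}{{\mathfrak s}}
\newcommand{\wh}{\widehat}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\begin{center}
{\Large\bf Stable equivalences of noetherian rings and the Auslander--Reiten conjecture}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Auslander--Reiten conjecture predicts that stable equivalences preserve the number of non-projective simple modules. We prove its analogue for two noetherian algebras of which one has zero socle, and for any two semiprime noetherian rings. For noetherian algebras with zero socle we also obtain a Morita theorem: after completion, every stable equivalence is the tensor functor of an invertible bimodule. In particular, projective, global and finitistic dimensions are preserved. This leads to a complete classification of orders in separable algebras over Dedekind domains up to stable equivalence. As an application, we disprove a conjecture of Li and Xi on centralizer matrix algebras over every principal ideal domain that is not a field. We give the correct criterion for all matrices over complete discrete valuation rings, and for matrices whose minimal polynomials have no repeated roots over arbitrary principal ideal domains.
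\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}\label{sect1}

Two rings are \emph{stably equivalent} if their categories of finitely generated modules become equivalent once the homomorphisms factorizing through projective modules are set to zero. Two questions have guided the subject since the work of Auslander and Reiten \cite{AR}. The first asks for a description of stable equivalences comparable to the description of Morita equivalences by bimodules. The second is the Auslander--Reiten conjecture, formulated for Artin algebras in \cite[Conjecture (5), p.409]{ARS}:

\smallskip
(ARC) The number of isomorphism classes of non-projective simple modules is invariant under stable equivalence.

\smallskip
Mart\'inez-Villa proved (ARC) for representation-finite algebras over algebraically closed fields \cite{MV2} and reduced the general case to self-injective algebras \cite{MV3}. Other known cases include special biserial algebras \cite{AZ} and centralizer matrix algebras over fields \cite{XZ, LX}.

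For a commutative ring $R$ and a matrix $c\in M_n(R)$, the \emph{centralizer matrix algebra} of $c$ is
$$S_n(c,R):=\{a\in M_n(R)\mid ac=ca\}.$$
When $R$ is a field, Li and Xi classified these algebras up to stable equivalence by a relation on elementary divisors, which they call $S$-equivalence \cite[Theorem 1.1]{LX}. They conjectured that the same classification is valid over principal ideal domains \cite[Problem 1]{LX}. If $R$ is such a domain and not a field, then $S_n(c,R)$ is an $R$-order. Its category of finitely generated modules has no nonzero injective objects and, in general, lacks almost split sequences. So the usual tools are unavailable, and one is led to a more general question.

\medskip
{\bf Question}: What are the stable equivalences between orders, or between noetherian rings that are not artinian? Does (ARC) hold for them?

\medskip
A \emph{noetherian algebra} is a ring that is finitely generated as a module over a central noetherian subring. It is \emph{complete} if this subring can be chosen complete semilocal. We write $\wh\Lambda_\m$ for the completion of $\Lambda$ at a maximal ideal $\m$ of its centre. Stable equivalences are only assumed to be additive, unless we say otherwise. Our main result reads as follows.

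\begin{Theo}\label{main1}
Let $F:\Lambda\stmc\to\Gamma\stmc$ be a stable equivalence of noetherian algebras, and suppose $\soc({}_\Lambda\Lambda)=0$.

$(1)$ $\Gamma$ is the product of a semisimple ring and an algebra with zero socle, and $F$ induces a bijection between the isomorphism classes of non-projective simple modules. Thus {\rm (ARC)} holds for $\Lambda$ and $\Gamma$.

$(2)$ Suppose that the semisimple factor of $\Gamma$ has been removed. Then there is a bijection $\m\mapsto\n$ between the maximal ideals of the centres of $\Lambda$ and $\Gamma$, and there are invertible $\wh\Gamma_\n$-$\wh\Lambda_\m$-bimodules $P_\m$, such that
$$\wh{F(X)}_\n\simeq P_\m\otimes_{\wh\Lambda_\m}\wh X_\m\quad\mbox{ in }\;\wh\Gamma_\n\stmc,$$
naturally in $X\in\Lambda\stmc$.

$(3)$ If, in addition, $\Lambda$ and $\Gamma$ are complete, then $F$ is induced by a Morita equivalence, which is unique up to isomorphism.
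\end{Theo}

The hypothesis on $\Lambda$ holds for every finite torsion-free algebra over a noetherian domain that is not a field, and for every commutative noetherian local ring of positive depth. For instance, two complete commutative noetherian local rings, one of which has positive depth, are stably equivalent only if they are isomorphic.

Our method also applies to rings that are not finite over their centres, such as enveloping algebras of finite-dimensional Lie algebras and Weyl algebras.

\begin{Theo}\label{main2}
Let $\Lambda$ and $\Gamma$ be left nonsingular noetherian rings, for example semiprime noetherian rings. Then every stable equivalence between them restricts to an exact equivalence between the categories of finitely generated modules with zero dual, and induces a bijection between the isomorphism classes of non-projective simple modules.
\end{Theo}

For orders over a Dedekind domain we can say exactly which families of local Morita equivalences come from a stable equivalence. There is a single condition, expressed by Grothendieck groups. Two orders admitting such a family are called \emph{adelically equivalent} (see Section \ref{sect3}).

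\begin{Theo}\label{main3}
Let $R$ be a Dedekind domain with fraction field $K\ne R$. Two $R$-orders in separable $K$-algebras are $R$-linearly stably equivalent if and only if they are adelically equivalent.
\end{Theo}

The proofs have three steps. First, we recognize the modules with zero dual inside the stable category by their behaviour with respect to weak kernels. Second, we recover from them the modules of finite length, and hence the completions of the algebra. Third, we show that after completion a stable object is determined by its morphisms to modules of finite length.

For centralizer matrix algebras we obtain the following.

\begin{Koro}\label{cor1}
Let $R$ be a principal ideal domain that is not a field, $c\in M_n(R)$ and $d\in M_m(R)$. All equivalences below are $R$-linear.

$(1)$ If $S_n(c,R)$ and $S_m(d,R)$ are stably equivalent, then $S_n(c,\wh R_\p)$ and $S_m(d,\wh R_\p)$ are Morita equivalent for all maximal ideals $\p$ of $R$. The converse holds if $R$ is a complete discrete valuation ring.

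$(2)$ Suppose that the minimal polynomials of $c$ and $d$ have no repeated roots. Then $S_n(c,R)$ and $S_m(d,R)$ are stably equivalent if and only if they are adelically equivalent. If the characteristic polynomials are moreover irreducible, this means that $S_n(c,\wh R_\p)\simeq S_m(d,\wh R_\p)$ for all $\p$.

$(3)$ There are $S$-equivalent matrices over $R$ whose centralizer algebras are not stably equivalent. Thus the conjecture in {\rm \cite[Problem 1]{LX}} fails over $R$.
\end{Koro}

The invariance of homological dimensions, on the other hand, holds in great generality.

\begin{Koro}\label{cor2}
In the situation of Theorem {\rm\ref{main1}}, $\pd({}_\Gamma F(X))=\pd({}_\Lambda X)$ for all finitely generated $\Lambda$-modules $X$. Hence $\Lambda$ and $\Gamma$ have the same global dimension and the same finitistic dimension.
\end{Koro}

Let us indicate the closest earlier work. For Artin algebras, the study of torsion and torsionless modules under stable equivalences goes back to Auslander and Reiten \cite{AR}, and the exceptional role of nodes to Mart\'inez-Villa \cite{MV1, MV3}. Our first step is a counterpart of their results that needs neither injective modules nor almost split sequences. Torsion in the stable categories of hereditary rings is studied in \cite{MZ}. The recovery of a complete ring from its modules of finite length is due to Gabriel \cite{Ga}. Recently, Pan gave a local criterion for a central tensor functor that induces a stable equivalence to be a Morita equivalence \cite{Pan}. In Theorem \ref{main1} no bimodule is given in advance.

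We do not settle (ARC) for finite-dimensional algebras. A self-injective algebra has no nonzero modules with zero dual, so our method gives nothing in that decisive case. Also, we work with all finitely generated modules modulo projective modules, and not with the stable category of lattices used in block theory.

Section \ref{sect2} fixes notation and collects preparatory lemmas. Section \ref{sect3} introduces adelic equivalence. Section \ref{sect4} contains the proofs of the results above and ends with two open problems.

\section{Preliminaries}\label{sect2}

In this section we fix our conventions and prepare facts on torsion modules, completions and weak kernels.

\subsection{Definitions and notation}

All rings are unitary and noetherian on both sides. Modules are finitely generated left modules. The composite of $f:X\to Y$ and $g:Y\to Z$ is written $gf$.

Let $\Lambda$ be a ring. We denote by $\Lambda\modcat$ its module category, by $\Lambda\fl$ the full subcategory of modules of finite length, and by $\Lambda\stmc$ the stable category, with morphism groups $\StHom_\Lambda(X,Y)$. A homomorphism is \emph{stably zero} if it factorizes through a projective module, and $f\equiv g$ means that $f-g$ is stably zero. Modules $X$ and $Y$ are isomorphic in $\Lambda\stmc$ if and only if $X\oplus Q\simeq Y\oplus Q'$ for some projective modules $Q$ and $Q'$ (see \cite{AB}).

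Put $M^*:=\Hom_\Lambda(M,\Lambda)$. We call $M$ a \emph{torsion module} if $M^*=0$, and \emph{torsionless} if it embeds in a free module. Let $\T(\Lambda)$ be the full subcategory of torsion modules. It is closed under quotients and extensions. For $T\in\T(\Lambda)$ and any module $X$, we have
$$\StHom_\Lambda(T,X)=\Hom_\Lambda(T,X).$$
So $\T(\Lambda)$ is also a full subcategory of $\Lambda\stmc$. Let $\F(\Lambda)\subseteq\T(\Lambda)$ consist of the modules of finite length all of whose composition factors are torsion modules. If $\soc({}_\Lambda\Lambda)=0$, then $\F(\Lambda)=\Lambda\fl$.

\begin{Lem}\label{exact}
Any equivalence $\T(\Lambda)\to\T(\Gamma)$ preserves short exact sequences and simple modules, and restricts to an equivalence $\F(\Lambda)\to\F(\Gamma)$.
\end{Lem}

{\it Proof.} Every module has a largest torsion submodule. For a morphism $g$ in $\T(\Lambda)$, the cokernel of $g$ in $\T(\Lambda)$ is the usual one, and its kernel in $\T(\Lambda)$ is the largest torsion submodule of $\Ker(g)$. Hence the kernel--cokernel pairs of $\T(\Lambda)$ are precisely the short exact sequences of torsion modules, and the epimorphisms of $\T(\Lambda)$ are precisely the surjections. A torsion module $S$ is simple if and only if $S\ne0$ and every nonzero epimorphism in $\T(\Lambda)$ starting at $S$ is an isomorphism. Finally, $\F(\Lambda)$ is the closure of the simple torsion modules under extensions. All these descriptions are preserved by equivalences. $\square$

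\medskip
For a projective presentation $P_1\to P_0\to X\to0$, put $\Tr X:=\Coker(P_0^*\to P_1^*)$. We shall use the formula of Auslander and Bridger \cite{AB}
$$(*)\qquad \StHom_\Lambda(X,Y)\simeq\Tor_1^\Lambda(\Tr X,Y),$$
which is natural in $Y$. To see it, choose a surjection $Q\to X^*$ with $Q$ projective. In the complex $Q\otimes_\Lambda Y\to P_0^*\otimes_\Lambda Y\to P_1^*\otimes_\Lambda Y$, the cycles are the homomorphisms $X\to Y$ and the boundaries are the stably zero ones. Taking $Y=X$ shows that $X$ is projective whenever $\Tr X$ is flat.

The ring $\Lambda$ is \emph{left nonsingular} if no nonzero element of $\Lambda$ is annihilated by an essential left ideal. Equivalently, $\Lambda/L\in\T(\Lambda)$ for all essential left ideals $L$. Semiprime noetherian rings have this property, since their essential left ideals contain regular elements by Goldie's theorem.

\begin{Lem}\label{nonsing}
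Let $\Lambda$ be left nonsingular.

$(1)$ A simple $\Lambda$-module is a torsion module if and only if it is not projective.

$(2)$ If $X$ is not projective, then $\StHom_\Lambda(X,T)\ne0$ for some $T\in\T(\Lambda)$.
\end{Lem}

{\it Proof.} (1) A maximal left ideal is either essential or a direct summand of $\Lambda$, and a nonzero projective module has nonzero dual.

(2) As $\Tr X$ is not flat, there is a left ideal $L$ such that $\Tr X\otimes_\Lambda L\to\Tr X$ is not injective. Choose a left ideal $L'$ such that $L\oplus L'$ is essential in $\Lambda$. Then $\Tr X\otimes_\Lambda(L\oplus L')\to\Tr X$ is not injective either. By $(*)$, we may take $T:=\Lambda/(L\oplus L')$. $\square$

\subsection{Completions and homological dimensions}

In this subsection, $R$ is a commutative noetherian ring and $\Lambda$ is an $R$-algebra that is finitely generated as an $R$-module. For a maximal ideal $\m$ of $R$ and a module $X$, put $\wh X_\m:=\wh R_\m\otimes_RX$. The algebra $\wh\Lambda_\m$ is semiperfect and is complete with respect to its radical. The category $\wh\Lambda_\m\fl$ consists of the $\Lambda$-modules annihilated by a power of $\m$, and
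$$\Lambda\fl=\bigoplus_\m\wh\Lambda_\m\fl.$$

Since completion commutes with $\Ext$ and detects nonzero modules, we have
$$\pd({}_\Lambda X)=\sup_\m\,\pd({}_{\wh\Lambda_\m}\wh X_\m).$$
Here the zero module is given projective dimension $0$. The \emph{global dimension} $\gd(\Lambda)$ is the supremum of the projective dimensions of all modules in $\Lambda\modcat$. The \emph{finitistic dimension} $\fd(\Lambda)$ is the supremum of those that are finite.

\begin{Lem}\label{compl}
$(1)$ For $X,Y\in\Lambda\modcat$, the canonical maps
$$\wh R_\m\otimes_R\StHom_\Lambda(X,Y)\lra\StHom_{\wh\Lambda_\m}(\wh X_\m,\wh Y_\m)\lra\varprojlim_n\StHom_\Lambda(X,Y/\m^nY)$$
are isomorphisms.

$(2)$ If $X$ is not projective, then there are simple modules $S$ and $S'$ with $\StHom_\Lambda(X,S)\ne0$ and $\Ext^1_\Lambda(X,S')\ne0$.

$(3)$ If $\soc({}_\Lambda\Lambda)=0$, then every simple module $S$ admits a non-split monomorphism $S\to E$ in $\Lambda\modcat$.
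\end{Lem}

{\it Proof.} (1) Let $C$ be a resolution of $\Tr X$ by finitely generated projective right modules. By $(*)$, $\StHom_\Lambda(X,Y)=H_1(C\otimes_\Lambda Y)$. The first map is bijective because $\wh R_\m$ is flat over $R$. The completion of $C\otimes_\Lambda Y$ is the inverse limit of the complexes $C\otimes_\Lambda(Y/\m^nY)$. Their terms have finite length over $R$, so this limit commutes with homology. Thus the second map is bijective.

(2) Choose $\m$ such that $\wh X_\m$ is not projective. Then $\Tr\wh X_\m$ is not projective. Minimal projective resolutions over $\wh\Lambda_\m$ provide simple modules $S$ and $S'$ with $\Tor_1(\Tr\wh X_\m,S)\ne0$ and $\Ext^1(\wh X_\m,S')\ne0$. Now apply $(*)$ and flat base change.

(3) The module $S$ is annihilated by a maximal ideal $\m$ of $R$. The annihilator of $\m$ in $\Lambda$ has finite length, so it is zero. Hence $\m$ is not an associated prime of ${}_R\Lambda$. By prime avoidance, some $x\in\m$ is a nonzerodivisor on $\Lambda$. Since $xS=0$, a nonzero homomorphism $\Lambda x\simeq\Lambda\to S$ does not extend to $\Lambda$. Therefore $\Ext^1_\Lambda(\Lambda/\Lambda x,S)\ne0$. $\square$

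\subsection{Weak kernels and nodes}

A \emph{weak kernel} of a morphism $g:B\to C$ in an additive category is a morphism $f:A\to B$ such that $gf=0$ and every morphism $h$ with $gh=0$ factorizes through $f$.

\begin{Lem}\label{wk}
If $0\to A\stackrel f\to B\stackrel g\to C\to0$ is exact in $\Lambda\modcat$, then $f$ is a weak kernel of $g$ in $\Lambda\stmc$.
\end{Lem}

{\it Proof.} Let $h:X\to B$ satisfy $gh=\beta\alpha$, where $\alpha:X\to Q$, $\beta:Q\to C$ and $Q$ is projective. Write $\beta=g\beta'$. Then $h-\beta'\alpha$ factorizes through $f$. $\square$

\begin{Def}
A \emph{node} of $\Lambda$ is a non-projective, torsionless simple module $S$ such that every homomorphism $S\to X$ in $\Lambda\modcat$ is either stably zero or a split monomorphism.
\end{Def}

For Artin algebras this is equivalent to the notion introduced in \cite{MV1}. A ring with zero socle has no torsionless simple modules, and therefore no nodes.

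\section{An equivalence relation on orders}\label{sect3}

In this section, $R$ is a Dedekind domain with fraction field $K\ne R$, and $\p$ runs through the maximal ideals of $R$. We write $KX:=K\otimes_RX$.

Let $\Lambda$ be an $R$-order in a separable $K$-algebra. Then $K\Lambda$ and all $K\wh\Lambda_\p$ are semisimple. We need three standard facts from \cite{Re}.

\smallskip
(i) $\wh\Lambda_\p$ is a maximal order for all but finitely many $\p$.

(ii) Every lattice over a maximal order is projective.

(iii) Let $V$ be a $K\Lambda$-module, and let a full $\wh\Lambda_\p$-lattice $L_\p$ in $\wh R_\p\otimes_RV$ be given for finitely many $\p$. Then there is a full $\Lambda$-lattice $L$ in $V$ with $\wh L_\p=L_\p$ for these $\p$.

\smallskip
We define
$$W_\p(\Lambda):=\Coker\big(K_0(\wh\Lambda_\p)\lra K_0(K\wh\Lambda_\p)\big).$$
By (i) and (ii), $W_\p(\Lambda)=0$ for almost all $\p$. Let $W(\Lambda)$ be the image of the homomorphism
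$$K_0(K\Lambda)\lra\bigoplus_\p W_\p(\Lambda)$$
given by extension of scalars. A $\wh\Lambda_\p$-module $X$ has a class $w(X):=[KX]\in W_\p(\Lambda)$, which depends only on the isomorphism class of $X$ in $\wh\Lambda_\p\stmc$. An $R$-linear Morita equivalence between $\wh\Lambda_\p$ and $\wh\Gamma_\p$ induces an isomorphism $W_\p(\Lambda)\simeq W_\p(\Gamma)$ compatible with $w$.

\begin{Def}\label{adelic}
Two $R$-orders $\Lambda$ and $\Gamma$ in separable $K$-algebras are \emph{adelically equivalent} if there are $R$-linear Morita equivalences between $\wh\Lambda_\p$ and $\wh\Gamma_\p$, one for each $\p$, such that the induced isomorphism $\bigoplus_\p W_\p(\Lambda)\to\bigoplus_\p W_\p(\Gamma)$ maps $W(\Lambda)$ onto $W(\Gamma)$.
\end{Def}

This is an equivalence relation. If $K\Lambda$ is a division algebra, then $K_0(K\Lambda)$ is generated by $[K\Lambda]$, and so $W(\Lambda)=0$. The following examples show that adelic equivalence lies strictly between Morita equivalence and Morita equivalence of all completions.

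\begin{Bsp}\label{ex}
(1) Let $R=\mathbb Z$ and
$$\Lambda:=\{(a,b,c)\in\mathbb Z^3\mid a-b\in 6\mathbb Z\},\qquad
\Gamma:=\{(a,b,c)\in\mathbb Z^3\mid a-b\in2\mathbb Z,\; b-c\in3\mathbb Z\}.$$
Permuting coordinates shows that $\wh\Lambda_p\simeq\wh\Gamma_p$ for all primes $p$. For both orders, $W_p=0$ if $p\ge5$. For $p=2,3$ we have $W_p\simeq\mathbb Z$, by taking the difference of the ranks at the two coordinates that are congruent modulo $p$. Thus $W(\Lambda)$ is the diagonal of $\mathbb Z^2$, whereas $W(\Gamma)=\mathbb Z^2$. So $\Lambda$ and $\Gamma$ are not adelically equivalent.

(2) There are non-isomorphic number fields $L$ and $L'$ with $L\otimes\mathbb Q_p\simeq L'\otimes\mathbb Q_p$ for all primes $p$ (see \cite{Ko}). Their rings of integers are adelically equivalent. They are not Morita equivalent, being commutative and non-isomorphic.

(3) All these orders are centralizer matrix algebras. Indeed, let $\Lambda$ be a $\mathbb Z$-order of rank $n$ in a product of number fields. Choose $\theta\in\Lambda$ with $\mathbb Q[\theta]=\mathbb Q\Lambda$, and let $c$ be the matrix of multiplication by $\theta$ in a basis of $\Lambda$. Then $S_n(c,\mathbb Z)\simeq\End_{\mathbb Z[\theta]}(\Lambda)=\Lambda$.
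\end{Bsp}

\section{Stable equivalences of noetherian rings}\label{sect4}

We now prove the results stated in the introduction.

\subsection{Torsion modules in stable categories: Proof of Theorem \ref{main2}}

The following notion refers only to the additive structure of the stable category. It is therefore preserved by all stable equivalences.

\begin{Def}
An object $M$ of $\Lambda\stmc$ is \emph{left exact} if every morphism of $\Lambda\stmc$ has a weak kernel $f$ such that $\StHom_\Lambda(M,f)$ is injective.
\end{Def}

\begin{Lem}\label{tors-left}
Every torsion module is left exact.
\end{Lem}

{\it Proof.} Let $T\in\T(\Lambda)$, and let $g:B\to C$ be a homomorphism. After adding a projective summand to $B$, we may assume that $g$ is surjective. The inclusion $f:\Ker(g)\to B$ is a weak kernel of $g$ by Lemma \ref{wk}, and $\StHom_\Lambda(T,f)=\Hom_\Lambda(T,f)$ is injective. $\square$

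\medskip
For the converse, let $M$ be any module. A finite set of generators of $M^*$ defines a homomorphism from $M$ to a free module $P$. We write it as
$$M\stackrel u\lra I\stackrel i\lra P,$$
with $u$ surjective and $i$ injective. Every homomorphism from $M$ to a projective module factorizes through $iu$. Since $u$ is surjective, this implies:

\smallskip
$(\dag)$ If $\varphi:I\to A$ satisfies $\varphi u\equiv0$, then $\varphi\equiv0$.

\begin{Lem}\label{regular}
Suppose that $M$ is left exact. Then, for every homomorphism $h:I\to A$, there is a homomorphism $\psi:A\to I$ with $h\psi h\equiv h$.
\end{Lem}

{\it Proof.} Let $B$ be the pushout of $h$ and $i$. We have exact sequences
$$0\lra I\xrightarrow{\binom{h}{-i}}A\oplus P\xrightarrow{(f,\;j)}B\lra0
\qquad\mbox{and}\qquad
0\lra A\stackrel f\lra B\stackrel g\lra P/I\lra0.$$
By Lemma \ref{wk}, in $\Lambda\stmc$ the morphism $h$ is a weak kernel of $f$, and $f$ is a weak kernel of $g$.

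By assumption, $g$ has a weak kernel $f':A'\to B$ such that $\StHom_\Lambda(M,f')$ is injective. Comparing the two weak kernels of $g$, we get $a:A\to A'$ and $b:A'\to A$ with $f'a\equiv f$ and $fb\equiv f'$. Now $f'ahu\equiv fhu\equiv0$, and therefore $ahu\equiv0$. By $(\dag)$, $ah\equiv0$.

On the other hand, $f(1_A-ba)\equiv0$. Since $h$ is a weak kernel of $f$, there is $\psi:A\to I$ with $1_A-ba\equiv h\psi$. Hence $h\psi h\equiv h-bah\equiv h$. $\square$

\begin{Prop}\label{char}
Let $\Lambda$ be either a left nonsingular ring or a noetherian algebra without nodes. Then a $\Lambda$-module is left exact if and only if it is the direct sum of a torsion module and a projective module.
\end{Prop}

{\it Proof.} One implication is Lemma \ref{tors-left}. Let $M$ be left exact, and let $u:M\to I$ be as above. It suffices to prove that $I$ is projective. Indeed, then $M\simeq\Ker(u)\oplus I$. Any homomorphism $\Ker(u)\to\Lambda$ extends to $M$, and the extension factorizes through $u$. So $\Ker(u)^*=0$.

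Suppose that $I$ is not projective. We consider the two cases.

(1) Let $\Lambda$ be left nonsingular. By Lemma \ref{nonsing}(2), there is $h:I\to T$ with $T\in\T(\Lambda)$ and $h\not\equiv0$. As $I$ is torsionless, $\Hom_\Lambda(T,I)=0$. This contradicts Lemma \ref{regular}.

(2) Let $\Lambda$ be a noetherian algebra. By Lemma \ref{compl}(2), there is $h:I\to S$ with $S$ simple and $h\not\equiv0$. In particular, $S$ is not projective. Choose $\psi:S\to I$ with $h\psi h\equiv h$. Then $h\psi$ is nonzero, and hence is an automorphism of $S$. So $h$ is a split epimorphism and $S$ is torsionless.

Let $\varphi:S\to X$ satisfy $\varphi\not\equiv0$. Then $\varphi h\not\equiv0$. Lemma \ref{regular}, applied to $\varphi h$, gives $\theta:X\to I$ with $\varphi h\theta\varphi h\equiv\varphi h$. Thus $h\theta\varphi$ is a nonzero endomorphism of $S$, and $\varphi$ is a split monomorphism. This shows that $S$ is a node, a contradiction. $\square$

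\begin{Prop}\label{restrict}
Suppose that each of $\Lambda$ and $\Gamma$ is either a left nonsingular ring or a noetherian algebra without nodes. Then, up to natural isomorphism, any stable equivalence between $\Lambda$ and $\Gamma$ restricts to exact equivalences $\T(\Lambda)\to\T(\Gamma)$ and $\F(\Lambda)\to\F(\Gamma)$. In particular, it induces a bijection between the isomorphism classes of simple torsion modules.
\end{Prop}

{\it Proof.} By Proposition \ref{char}, the left exact objects of $\Lambda\stmc$ are the objects isomorphic to those of the full subcategory $\T(\Lambda)$. The same holds for $\Gamma$. So we get an equivalence $\T(\Lambda)\to\T(\Gamma)$, and Lemma \ref{exact} applies. $\square$

\medskip
{\bf Proof of Theorem \ref{main2}.} Combine Proposition \ref{restrict} with Lemma \ref{nonsing}(1). $\square$

\subsection{Algebras stably equivalent to an algebra with zero socle}

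In this subsection we show that no hypothesis on the second algebra is needed.

\begin{Prop}\label{socle}
Let $F:\Lambda\stmc\to\Gamma\stmc$ be a stable equivalence of noetherian algebras, and suppose $\soc({}_\Lambda\Lambda)=0$. Then

$(1)$ $\Gamma$ has no nodes.

$(2)$ Every non-projective simple $\Gamma$-module is a torsion module.

$(3)$ $\Gamma$ is the product of a semisimple ring and an algebra with zero socle.
\end{Prop}

{\it Proof.} Let $G$ be a quasi-inverse of $F$.

(1) Suppose that $S$ is a node of $\Gamma$, and put $X:=G(S)$. Then $X$ is not projective, and every nonzero morphism of $\Lambda\stmc$ starting at $X$ is a split monomorphism. By Lemma \ref{compl}(2), there is a nonzero morphism from $X$ to a simple $\Lambda$-module $T$. Since $\StEnd_\Lambda(T)=\End_\Lambda(T)$ is a division ring, we get $X\simeq T$ in $\Lambda\stmc$.

By Lemma \ref{compl}(3), there is a non-split monomorphism $\varphi:T\to E$. As $T$ is a torsion module, $\varphi\not\equiv0$. So there is $\rho:E\to T$ with $\rho\varphi\equiv1_T$. Again because $T$ is a torsion module, $\rho\varphi=1_T$. This is a contradiction.

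Thus Proposition \ref{restrict} applies. We may assume that $F$ restricts to an exact equivalence $\Lambda\fl\to\F(\Gamma)$.

(2) Let $S$ be a non-projective simple $\Gamma$-module. By Lemma \ref{compl}(2), there is a simple $\Lambda$-module $T$ with $\StHom_\Lambda(G(S),T)\ne0$. Hence $\Hom_\Gamma(S,F(T))\ne0$. Since $F(T)$ is a simple torsion module, so is $S$.

(3) Put $\s:=\soc({}_\Gamma\Gamma)$, a two-sided ideal of $\Gamma$. By (2), $\s$ is a direct sum of simple projective modules. For $N\in\F(\Gamma)$, the submodule $\s N$ is a sum of simple projective modules, so $\s N=0$. Therefore, with $Y:=\Gamma/\s$, the functor $\Hom_\Gamma(Y,-)$ is exact on $\F(\Gamma)$. It follows that $\StHom_\Gamma(Y,-)$ sends the surjections in $\F(\Gamma)$ to surjections.

Put $X:=G(Y)$. Then $\StHom_\Lambda(X,-)$ sends the surjections in $\Lambda\fl$ to surjections. So does $\Hom_\Lambda(X,-)$, because stably zero homomorphisms lift along all surjections. We claim that $X$ is projective.

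Let $0\to T\to B\to X\to0$ be an exact sequence with $T$ simple, and let $\m$ be the maximal ideal of the centre of $\Lambda$ that annihilates $T$. By the Artin--Rees lemma, $T\cap\m^nB=0$ for some $n$. Then $B$ is the pullback of
$$B/\m^nB\lra X/\m^nX\longleftarrow X.$$
The second map lifts along the first, so the sequence splits. By Lemma \ref{compl}(2), $X$ is projective.

Hence $Y$ is projective, and $\Gamma=\s\oplus Y'$ for a left ideal $Y'$. Clearly $\soc(Y')=0$, so $\Hom_\Gamma(\s,Y')=0$. A nonzero homomorphism $Y'\to\s$ would split off a simple projective summand of $Y'$, so $\Hom_\Gamma(Y',\s)=0$ as well. Thus $\Gamma=\s\times Y'$ is a product of rings of the required form. $\square$

\subsection{Stable equivalences and completions}

The next proposition produces the bimodules. Its first part is a case of Gabriel's description of length categories \cite{Ga}; we include the short argument.

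\begin{Prop}\label{bimod}
Let $\Lambda$ and $\Gamma$ be noetherian algebras with zero socle over $R$ and $R'$, respectively, and let $F:\Lambda\stmc\to\Gamma\stmc$ be a stable equivalence. Let $\m\subset R$ and $\n\subset R'$ be maximal ideals, and put $A:=\wh\Lambda_\m$ and $B:=\wh\Gamma_\n$. Suppose that $F$ restricts to an equivalence $A\fl\to B\fl$.

$(1)$ There is an invertible $B$-$A$-bimodule $P$, unique up to isomorphism, with $F\simeq P\otimes_A-$ on $A\fl$.

$(2)$ $\wh{F(X)}_\n\simeq P\otimes_A\wh X_\m$ in $B\stmc$, naturally in $X\in\Lambda\stmc$.
\end{Prop}

{\it Proof.} (1) Let $J$ and $J'$ be the radicals of $A$ and $B$. The equivalence $A\fl\to B\fl$ preserves radical series. So it restricts to equivalences $(A/J^n)\modcat\to(B/J'^n)\modcat$ for all $n\ge1$. By Morita's theorem, $P_n:=F(A/J^n)$ is an invertible $(B/J'^n)$-$(A/J^n)$-bimodule, and the canonical map $P_n\otimes_AT\to F(T)$ is an isomorphism whenever $J^nT=0$. Moreover, the projections induce isomorphisms $P_{n+1}/J'^nP_{n+1}\simeq P_n$. Put $P:=\varprojlim P_n$.

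Let $Q\to P_1$ be a projective cover over $B$, and lift it successively to compatible maps $Q\to P_n$. Both $Q/J'^nQ$ and $P_n$ are projective covers of $P_1$ over $B/J'^n$. Hence $Q/J'^nQ\to P_n$ is an isomorphism, and $Q\simeq P$ by completeness. Every simple $B$-module occurs in $P_1$, so $P$ is a projective generator over $B$. Further,
$$\End_B(P)=\varprojlim\End_B(P_n)=\varprojlim(A/J^n)^{\rm op}=A^{\rm op}.$$
Thus $P$ is invertible. In particular, $P/PJ^n=P/J'^nP=P_n$, and so $F\simeq P\otimes_A-$ on $A\fl$. Any invertible bimodule with this property is isomorphic to $\varprojlim F(A/J^n)$. This proves uniqueness.

(2) For $Y\in B\modcat$, let $h_Y$ be the restriction of $\StHom_B(Y,-)$ to $B\fl$. We claim that the contravariant functor $Y\mapsto h_Y$ is fully faithful on $B\stmc$.

Let $\eta:h_Z\to h_Y$ be a natural transformation, and let $\pi_n:Z\to Z/\n^nZ$ be the projections. The elements $\eta(\pi_n)\in\StHom_B(Y,Z/\n^nZ)$ are compatible. By Lemma \ref{compl}(1), applied to $B$, there is a unique $\varphi\in\StHom_B(Y,Z)$ with $\pi_n\varphi=\eta(\pi_n)$ for all $n$. Every homomorphism from $Z$ to a module of finite length factorizes through some $\pi_n$. So $\eta$ is given by composition with $\varphi$, and the claim follows.

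For $X\in\Lambda\stmc$ and $T\in A\fl$, Lemma \ref{compl}(1) and part (1) give isomorphisms
\begin{align*}
\StHom_B(\wh{F(X)}_\n,P\otimes_AT)&\simeq\StHom_\Gamma(F(X),F(T))\simeq\StHom_\Lambda(X,T)\\
&\simeq\StHom_A(\wh X_\m,T)\simeq\StHom_B(P\otimes_A\wh X_\m,P\otimes_AT),
\end{align*}
natural in $X$ and $T$. As $P\otimes_A-:A\fl\to B\fl$ is an equivalence, the claim yields (2). $\square$

\subsection{Morita theorems for stable categories: Proofs of Theorems \ref{main1} and \ref{main3}}

{\bf Proof of Theorem \ref{main1}.} (1) All simple $\Lambda$-modules are torsion modules, and none of them is projective. So the statement follows from Propositions \ref{socle} and \ref{restrict}.

(2) Now both algebras have zero socle. By Proposition \ref{restrict}, we may assume that $F$ restricts to an equivalence $\Lambda\fl\to\Gamma\fl$. We regard $\Lambda$ and $\Gamma$ as algebras over their centres $R$ and $R'$.

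Let $A:=\wh\Lambda_\m$, with radical $J$. The endomorphism ring of the identity functor of $A\fl$ is the inverse limit of the centres of the rings $A/J^n$, that is, the centre of $A$. By flat base change, this centre is the local ring $\wh R_\m$. Hence the endomorphism ring of the identity functor of $\Lambda\fl$ is $\prod_\m\wh R_\m$. Its primitive idempotents are the projections onto the subcategories $\wh\Lambda_\m\fl$. The same holds for $\Gamma$. Consequently, there is a bijection $\m\mapsto\n$ such that $F$ restricts to equivalences $\wh\Lambda_\m\fl\to\wh\Gamma_\n\fl$. Now apply Proposition \ref{bimod}.

(3) In this case $R$ and $R'$ are finite products of complete local rings. So $\Lambda=\prod_\m\wh\Lambda_\m$ and $\Gamma=\prod_\n\wh\Gamma_\n$. By (2), $F\simeq P\otimes_\Lambda-$ for the invertible bimodule $P:=\bigoplus_\m P_\m$. Uniqueness follows from Proposition \ref{bimod}(1). $\square$

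\medskip
For the rest of this subsection we use the notation of Section \ref{sect3}. Let $\bigoplus_\p\wh\Lambda_\p\stmc$ be the category of families $(X_\p)_\p$ in which almost all $X_\p$ are projective.

\begin{Lem}\label{glue}
Let $\Lambda$ be an $R$-order in a separable $K$-algebra. Completion defines a fully faithful functor
$$\Theta_\Lambda:\Lambda\stmc\lra\bigoplus_\p\wh\Lambda_\p\stmc.$$
A family $(X_\p)_\p$ lies in its essential image if and only if $(w(X_\p))_\p\in W(\Lambda)$.
\end{Lem}

{\it Proof.} Since $K\Lambda$ is semisimple, $(*)$ shows that $K\otimes_R\StHom_\Lambda(X,Y)=0$. So $\StHom_\Lambda(X,Y)$ has finite length over $R$ and is the direct sum of its completions. By Lemma \ref{compl}(1), the functor $\Theta_\Lambda$ is well defined and fully faithful. The family $(w(\wh X_\p))_\p$ is the image of $[KX]$, and therefore lies in $W(\Lambda)$.

Conversely, suppose that $(w(X_\p))_\p$ is the image of $v\in K_0(K\Lambda)$. Let $\Sigma$ be a finite set of maximal ideals such that, for $\p\notin\Sigma$, the order $\wh\Lambda_\p$ is maximal and $X_\p$ is projective. For $\p\in\Sigma$, the element $v-[KX_\p]$ of $K_0(K\wh\Lambda_\p)$ comes from $K_0(\wh\Lambda_\p)$. Hence, for a sufficiently large integer $r$, there are a $K\Lambda$-module $V$ and projective $\wh\Lambda_\p$-modules $Q_\p$ with
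$$[V]=v+r[K\Lambda]\qquad\mbox{and}\qquad K(X_\p\oplus Q_\p)\simeq\wh R_\p\otimes_RV\quad\mbox{for }\p\in\Sigma.$$

Let $T_\p$ be the largest submodule of finite length of $X_\p\oplus Q_\p$, and let $L_\p$ be the quotient. We view $L_\p$ as a full lattice in $\wh R_\p\otimes_RV$. By fact (iii) of Section \ref{sect3}, there is a $\Lambda$-lattice $L$ with $\wh L_\p=L_\p$ for $\p\in\Sigma$. Since
$$\Ext^1_\Lambda\Big(L,\bigoplus_{\p\in\Sigma}T_\p\Big)\simeq\bigoplus_{\p\in\Sigma}\Ext^1_{\wh\Lambda_\p}(L_\p,T_\p),$$
there is an extension $X$ of $L$ by $\bigoplus_{\p\in\Sigma}T_\p$ with $\wh X_\p\simeq X_\p\oplus Q_\p$ for $\p\in\Sigma$. For $\p\notin\Sigma$, the module $\wh X_\p=\wh L_\p$ is projective by fact (ii). Thus $\Theta_\Lambda(X)\simeq(X_\p)_\p$. $\square$

\medskip
{\bf Proof of Theorem \ref{main3}.} Suppose that bimodules $P_\p$ define an adelic equivalence between $\Lambda$ and $\Gamma$. Their tensor functors give an $R$-linear equivalence
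$$\Phi:\bigoplus_\p\wh\Lambda_\p\stmc\lra\bigoplus_\p\wh\Gamma_\p\stmc.$$
By Lemma \ref{glue}, $\Phi$ identifies the essential images of $\Theta_\Lambda$ and $\Theta_\Gamma$. So $\Lambda$ and $\Gamma$ are $R$-linearly stably equivalent.

Conversely, let $F$ be an $R$-linear stable equivalence. Orders have zero socle, so $F$ restricts to an equivalence $\Lambda\fl\to\Gamma\fl$ by Proposition \ref{restrict}. By $R$-linearity, it restricts further to equivalences $\wh\Lambda_\p\fl\to\wh\Gamma_\p\fl$. Proposition \ref{bimod} provides invertible bimodules $P_\p$, on which $R$ acts centrally by their construction. The corresponding equivalence $\Phi$ satisfies $\Theta_\Gamma F\simeq\Phi\,\Theta_\Lambda$. The group $W(\Lambda)$ is generated by the families $(w(\wh X_\p))_\p$ with $X\in\Lambda\modcat$, and similarly for $\Gamma$. As $F$ is dense, the isomorphism induced by the $P_\p$ maps $W(\Lambda)$ onto $W(\Gamma)$. $\square$

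\subsection{Centralizer matrix algebras: Proof of Corollary \ref{cor1}}

Let $R$ be a principal ideal domain with fraction field $K\ne R$. The algebra $S_n(c,R)$ is the kernel of the linear map $a\mapsto ac-ca$ on $M_n(R)$. So it is free of finite rank over $R$, and $R'\otimes_RS_n(c,R)=S_n(c,R')$ for every flat commutative $R$-algebra $R'$.

\medskip
{\bf Proof of Corollary \ref{cor1}.} (1) Both algebras have zero socle. As in the preceding proof, Propositions \ref{restrict} and \ref{bimod} give $R$-linear Morita equivalences between their completions; separability was not used for this step. If $R$ is a complete discrete valuation ring, then $\wh R_\p=R$, and the converse is clear.

(2) The algebra $K[c]$ is a product of separable field extensions of $K$. Hence $S_n(c,K)=\End_{K[c]}(K^n)$ is separable, and so is $S_m(d,K)$. Thus Theorem \ref{main3} applies. If the characteristic polynomials are irreducible, then $S_n(c,K)=K[c]$ and $S_m(d,K)=K[d]$ are fields. In this case both groups $W$ vanish. The completions are commutative, so they are Morita equivalent only if they are isomorphic.

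(3) Let $\pi$ be a prime element of $R$, and put
$$c:=\begin{pmatrix}0&0\\0&\pi\end{pmatrix},\qquad d:=\begin{pmatrix}0&1\\0&\pi\end{pmatrix}.$$
These matrices are similar over $K$, with elementary divisors $x$ and $x-\pi$. The definition of $S$-equivalence \cite[Definition 3.1]{LX} imposes conditions only on reducible elementary divisors. So $c$ and $d$ are $S$-equivalent.

The algebra $S_2(c,R)=R\times R$ has global dimension $1$. On the other hand,
$$S_2(d,R)=R[d]\simeq R[x]/(x(x-\pi)).$$
The quotient of this ring by $x$ has an infinite free resolution whose differentials are alternately $x$ and $x-\pi$. This resolution is minimal at the maximal ideal $(x,\pi)$. Hence $\gd(S_2(d,R))=\infty$, and the completions of the two algebras at $\pi$ are not Morita equivalent. By (1), the algebras are not stably equivalent. $\square$

\medskip
By Corollary \ref{cor2}, the two algebras in (3) are not even additively stably equivalent. Their stable categories of lattices differ too, since the first is zero and the second is not. The conjecture also fails for nilpotent matrices in Jordan form.

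\begin{Bsp}
Let $c:=J_3(0)\oplus J_1(0)$ and $d:=J_3(0)\oplus J_2(0)$, where $J_r(0)$ is the nilpotent Jordan block of size $r$. These matrices are $S$-equivalent, and their centralizer algebras over any field are stably equivalent \cite{LX}. Over $\wh R_\p$, each centralizer algebra has two indecomposable projective modules. The ranks of the Hom-modules between them are given by
$$\begin{pmatrix}3&1\\1&1\end{pmatrix}\qquad\mbox{and}\qquad\begin{pmatrix}3&2\\2&2\end{pmatrix},$$
respectively. By Corollary \ref{cor1}(1), $S_4(c,R)$ and $S_5(d,R)$ are not $R$-linearly stably equivalent.
\end{Bsp}

\subsection{Homological dimensions: Proof of Corollary \ref{cor2}}

{\bf Proof of Corollary \ref{cor2}.} A semisimple factor of $\Gamma$ affects neither the stable category nor the dimensions in question. So we may assume that $\Gamma$ has zero socle. Projective dimension is preserved by Morita equivalences and by isomorphisms in the stable category. Thus Theorem \ref{main1}(2) gives
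$$\pd({}_\Gamma F(X))=\sup_\n\,\pd\big(\wh{F(X)}_\n\big)=\sup_\m\,\pd(\wh X_\m)=\pd({}_\Lambda X).$$
Since $F$ is dense, $\gd(\Lambda)=\gd(\Gamma)$ and $\fd(\Lambda)=\fd(\Gamma)$. $\square$

\begin{Rem}
(1) The hypothesis on the socle cannot be dropped from Theorem \ref{main1}(2)--(3) or Corollary \ref{cor2}. For a field $k$, the algebra $k[x]/(x^2)$ is stably equivalent to the algebra of upper triangular $2\times2$ matrices over $k$. Their global dimensions are $\infty$ and $1$.

(2) Completeness cannot be dropped from Theorem \ref{main1}(3). This follows from Example \ref{ex}(2) and Theorem \ref{main3}.
\end{Rem}

We close with two questions left open by our arguments.

\medskip
{\bf Problem 1.} Let $\Lambda$ and $\Gamma$ be orders over a Dedekind domain in algebras that are not semisimple. Which families of Morita equivalences between their completions come from a stable equivalence? An answer would extend Corollary \ref{cor1}(2) to matrices that are not semisimple.

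\smallskip
{\bf Problem 2.} Does (ARC) for self-injective Artin algebras imply (ARC) for all noetherian algebras?

\end{document}
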